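\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Mt}{{\cal M}_{2}}
\newcommand{\U}{{\cal U}_{X}(2,-1)}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\qed}{\ifhmode\unskip\nobreak\fi\quad\ensuremath\square}

{\theorembodyfont{\slshape}\newtheorem{prop}{Proposition}}
{\theorembodyfont{\slshape}\newtheorem{thm}[prop]{Theorem}}
{\theorembodyfont{\slshape}\newtheorem{lemma}[prop]{Lemma}}

\title{The degree of the extension map for rank 4 symplectic bundles in genus 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a smooth complex curve of genus $2$. Hitching constructed a map from a $\PP^5$-bundle to the moduli space of semistable rank $4$ symplectic bundles over $X$, and stated that it is a surjective morphism, generically finite of degree $24$. The degree is in fact $16$, as follows from later work of Cheong, Choe and Hitching using Gromov--Witten invariants. We give a short proof of the corrected theorem by listing the Lagrangian subbundles of one explicit bundle. We then account for the other $8$ subbundles, which are not isotropic.
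\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $X$ is a smooth connected projective curve of genus $2$ over $\C$, with canonical bundle $K_X$, hyperelliptic involution $\iota$ and Weierstrass points $w_1, \ldots, w_6$. We begin with the definitions needed to state the theorem.

\subsection*{Symplectic bundles and their moduli}

\textbf{Definition:} A vector bundle $W \to X$ is \textsl{symplectic} if it is equipped with a nondegenerate form $\theta \colon \bigwedge^2 W \to O_X$. A subsheaf on which $\theta$ vanishes is \textsl{isotropic}. We take $W$ to have rank $4$, and call its isotropic subbundles of rank $2$ \textsl{Lagrangian}.

\medskip

The words ``stable'' and ``semistable'' will refer to the underlying vector bundle. Semistability in this sense agrees with that of the associated principal $\mathrm{Sp}_4\C$-bundle, so the general construction of moduli spaces applies.

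\begin{thm} \label{moduli}
Semistable symplectic bundles of rank $4$ over $X$ have a coarse moduli space $\Mt$, which is an irreducible projective variety of dimension $10$. It is a quotient of an irreducible variety $T$ carrying a family $\{W_t\}_{t \in T}$ of such bundles, in which every one of them occurs.
\end{thm}
\textbf{Proof}\\
Ramanathan \cite{Rthn}, Thm.\ 5.9 and the construction leading to it, for the simply connected group $\mathrm{Sp}_4\C$.

\medskip

\noindent \textbf{Remark:} The general $W_t$ is stable. Since stability is open, one example suffices. The group $\pi_1(X)$ surjects onto a free group of rank $2$, so it has a representation with dense image in $\mathrm{SU}(2)$. The third symmetric power of this is irreducible, unitary and symplectic, and irreducible unitary representations define stable bundles by Narasimhan--Seshadri \cite{NS}.

\subsection*{Statement of the main theorem}

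Write $\U$ for the moduli space of stable bundles of rank $2$ and degree $-1$. It is irreducible and projective of dimension $5$, and has a Poincar\'e bundle. If $E \in \U$, there are no nonzero maps $E^* \to E$, so $h^1(\Sym^2 E) = 6$ by Riemann--Roch. The spaces $\PP H^1(\Sym^2 E)$ are therefore the fibres of a $\PP^5$-bundle $\B \to \U$, and $\B$ is an irreducible projective variety of dimension $10$. Each $\delta \in H^1(\Sym^2 E)$ determines a symplectic extension
\[ 0 \to E \to W_\delta \to E^* \to 0 \]
(see \S 2), and this gives a classifying map $\Phi \colon \B \dashrightarrow \Mt$.

The main theorem of Hitching \cite{Hit} asserts that $\Phi$ is a surjective morphism, generically finite of degree $24$. \emph{With this value of the degree, the statement is false.} We prove all its other assertions, and determine the degree.

\begin{thm} \label{main}
The map $\Phi$ is a morphism from $\B$ onto $\Mt$, and is generically finite of degree $16$.
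\end{thm}

\noindent \textbf{Earlier work:} In \cite{Hit}, surjectivity and generic finiteness come from a study of the singularities and secant lines of a ruled surface in $\PP H^1(\Sym^2 E)$. Choe and Hitching \cite{CH1} extend the secant method to all ranks and genera. The number $24$ is taken from the count by Lange and Newstead \cite{LN} of all rank $2$ subbundles of maximal degree.

The number $16$ is not new. It is a case of the formula of Cheong, Choe and Hitching for the number of maximal Lagrangian subbundles (\cite{CCH2}, \S 6). Their proof, which covers all ranks and genera, builds on \cite{CH1}, on the density of very stable bundles, and on the irreducibility theorem of \cite{CCH1}. It develops an intersection theory on Lagrangian Quot schemes, passes to the trivial bundle by Hecke transformations, and evaluates a Gromov--Witten invariant by a formula of Vafa--Intriligator type.

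\medskip

Our proof needs no secant varieties and no intersection theory. We first identify the fibre of $\Phi$ over a stable bundle with its set of Lagrangian subbundles of degree $-1$. Next we construct a bundle $W_0$ for which $\bigwedge^2 W_0$ is a sum of line bundles. Here the Lagrangian subbundles can be written down: there are four choices of a Weierstrass point and four choices of signs. Each of them deforms uniquely with $W_0$, which gives surjectivity, generic finiteness and the degree all at once. The last section, which is not needed for Thm.\ \ref{main}, explains the number $24$.

\paragraph{Attributions:} The description of symplectic extensions is due to Ramanan, and Lemma \ref{semistable} is in \cite{Hit}; we include proofs of both. The passage from Lagrangian planes to isotropic lines is classical, and is worked out for bundles by Choe and Hitching (\cite{CH2}, \S 7). Lagrangian Quot schemes and their deformation theory are studied in \cite{CCH1}. The idea of making $\bigwedge^2 W_0$ split was suggested by Raynaud's bundles, which have the same property (see Pauly \cite{Pau}). To our knowledge, the choice of $W_0$ and the count made with it are new.

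\section{Symplectic extensions}

Let $E$ be a bundle of rank $2$, and give $E \oplus E^*$ the form
\[ \theta \big( (e,f), (e',f') \big) = f(e') - f'(e). \]
The local isometries which are the identity on $E$ are the maps $(e,f) \mapsto (e + b(f), f)$, where $b$ is a local section of $\Sym^2 E$. Regluing $E \oplus E^*$ by a cocycle for $\delta \in H^1(\Sym^2 E)$ therefore produces a symplectic bundle $W_\delta$ in which $E$ is Lagrangian. Its class as an extension of $E^*$ by $E$ is $\delta$, regarded as an element of the direct summand $H^1(\Sym^2 E)$ of $H^1(E \otimes E)$.

Conversely, a Lagrangian subbundle $E \subset W$ locally has a Lagrangian complement, so the pair $(W,E)$ arises in this way. Rescaling $E$ by $\lambda$ and $E^*$ by $\lambda^{-1}$ shows that $\delta$ and $\lambda^2 \delta$ give isomorphic pairs.

\begin{lemma} \label{semistable}
If $E \in \U$ and $\delta \neq 0$, then $W_\delta$ is semistable. Hence $\Phi$ is a morphism.
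\end{lemma}
\textbf{Proof}\\
Suppose $G \subset W_\delta$ has positive degree. This degree is the sum of the degrees of $G \cap E$ and of the image of $G$ in $E^*$. By stability, nonzero subsheaves of $E$ have degree at most $-1$, and proper subsheaves of $E^*$ have degree at most $0$. As $\deg E^* = 1$, we must have $G \cap E = 0$ and $G \xrightarrow{\sim} E^*$. Thus the extension splits, and $\delta = 0$.

The regluing can be done in a family over any affine open subset of $\B$ on which the tautological line bundle is trivial. The resulting morphisms to $\Mt$ agree on overlaps. \qed

\begin{lemma} \label{fibre}
If $W$ is a stable symplectic bundle, then $\Phi^{-1}(W)$ is in bijection with the set of Lagrangian subbundles of $W$ of degree $-1$.
\end{lemma}
\textbf{Proof}\\
Let $E$ be such a subbundle. Line subbundles of $W$ have negative degree, so $E$ is stable. Since $W$ is indecomposable, the class $\delta$ of $(W,E)$ is nonzero. Since $E$ is simple, we obtain a well defined point of $\Phi^{-1}(W)$. Two subbundles giving the same point differ by an automorphism of $W$. This is a scalar, so they are equal.

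Conversely, if $W_\delta$ and $W$ define the same point of $\Mt$, they are $S$-equivalent as vector bundles. They are then isomorphic, because $W$ is stable. The two symplectic forms are proportional because $W$ is simple, so $E \subset W_\delta$ is a Lagrangian subbundle of $W$ giving the required point. \qed

\section{A bundle with sixteen Lagrangian subbundles}

\subsection*{Lagrangian planes and isotropic lines}

Let $W$ be symplectic of rank $4$. The formula $q(v) = v \wedge v$ defines a nondegenerate quadratic form on $\bigwedge^2 W$ with values in $\det W \cong O_X$, whose zeroes are the decomposable vectors. As $\theta \wedge \theta$ is nowhere zero, there is an orthogonal splitting
\[ {\textstyle \bigwedge^2} W = O_X \oplus V, \qquad V := \Ker \left( \theta \colon {\textstyle \bigwedge^2} W \to O_X \right). \]
The Pl\"ucker embedding identifies the bundle of Lagrangian planes in $W$ with the bundle of smooth quadrics $Q = \{ q = 0 \} \subset \PP V$. Hence $E \mapsto M = \det E$ is a bijection from Lagrangian subbundles of $W$ to line subbundles of $V$ on which $q$ vanishes, and both correspond to sections of $Q \to X$. The normal bundle of such a section is the restriction of the vertical tangent bundle of $Q$, namely
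\begin{equation} \label{normal}
N_E = \Hom(M, M^\perp / M),
\end{equation}
where $M^\perp$ is the orthogonal complement of $M$ in $V$.

\subsection*{Line bundles of order two}

\textbf{Notation:} For $i \neq j$, put $\eta_{ij} = \eta_{ji} = O_X(w_i - w_j)$. These are the fifteen line bundles of order $2$. They satisfy $\eta_{ij}\eta_{jk} = \eta_{ik}$ and $\eta_{12}\eta_{34} = \eta_{56}$.

\medskip

For $x \in X$, Riemann--Roch gives $h^0(\eta_{ij}(x)) = h^0(O_X(w_i + w_j - x))$. The divisor $w_i + w_j$ is not canonical, so it does not move. Therefore
\begin{equation} \label{eff}
h^0(\eta_{ij}(x)) \neq 0 \quad \Longleftrightarrow \quad x \in \{ w_i, w_j \}.
\end{equation}

\begin{lemma} \label{F}
There is a semistable bundle $F$ of rank $2$ and trivial determinant with $F \otimes F \cong O_X \oplus \eta_{12} \oplus \eta_{34} \oplus \eta_{56}$.
\end{lemma}
\textbf{Proof}\\
Present $X$ as $y^2 = \prod_{i=1}^6 (z - z_i)$, with $w_i$ over $z_i$. The fundamental group of $\PP^1 \setminus \{z_1, \ldots, z_6\}$ is generated by loops $\gamma_i$ around the $z_i$, with the single relation $\gamma_1 \cdots \gamma_6 = 1$. A representation in which each $\gamma_i^2$ acts trivially pulls back to a local system extending over all of $X$, and so defines a vector bundle on $X$.

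The character equal to $-1$ on all six loops is the monodromy of $y$, so it defines $O_X$. The character equal to $-1$ on $\gamma_i$ and $\gamma_j$ only defines $\eta_{ij}$, because $\sqrt{(z - z_i)/(z - z_j)}$ is a meromorphic section with divisor $w_i - w_j$. Hence the character equal to $-1$ on the other four loops only also defines $\eta_{ij}$.

Let $A_1, A_2, A_3$ be the Pauli matrices. They anticommute, have square $I$ and determinant $-1$, and together with $I$ form a basis of the $2 \times 2$ matrices. Define $F$ by the representation
\[ (\gamma_1, \ldots, \gamma_6) \mapsto (A_1, A_1, A_2, A_2, A_3, A_3). \]
Then $\det F = O_X$, so $F \otimes F \cong \End\, F$. Under conjugation, $I$ is fixed by all the loops, while $A_k$ is fixed by $\gamma_{2k-1}$ and $\gamma_{2k}$ and negated by the other four. This gives the decomposition. Finally, a line subbundle $N \subset F$ gives $N^2 \subset F \otimes F$, so $\deg N \leq 0$. \qed

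\subsection*{The count}

Both $F$ and $F \otimes \eta_{13}$ have trivial determinant, so their orthogonal sum
\[ W_0 := F \oplus (F \otimes \eta_{13}) \]
is a semistable symplectic bundle. The associated bundle of rank $5$ is
\begin{equation} \label{V0}
V_0 = O_X \oplus (F \otimes F \otimes \eta_{13}) = O_X \oplus \eta_{13} \oplus \eta_{14} \oplus \eta_{23} \oplus \eta_{24}.
\end{equation}
The five summands are mutually orthogonal, since the product of two different ones is a nontrivial line bundle of degree $0$. In particular, $q$ is nondegenerate on each of them.

\begin{prop} \label{count}
The bundle $W_0$ has exactly $16$ isotropic subsheaves $E$ of rank $2$ and degree $-1$. Each is a subbundle, and satisfies $h^0(N_E) = h^1(N_E) = 0$.
\end{prop}
\textbf{Proof}\\
Given such an $E$, put $L = (\det E)^{-1}$. The inclusion of $E$ induces a nonzero section $s$ of $V_0 \otimes L$ with $q(s) = 0$, and $E$ is a subbundle if and only if $s$ is nowhere zero. We find all pairs $(L,s)$ with $\deg L = 1$, $s \neq 0$ and $q(s) = 0$.

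Write $s = \sum s_\eta$ according to (\ref{V0}), so that
\[ \sum q(s_\eta) = 0 \quad \hbox{in } H^0(L^2). \]
If $s_\eta \neq 0$, then $\eta L = O_X(x_\eta)$, where $x_\eta$ is the unique zero of $s_\eta$, and $q(s_\eta)$ has divisor $2x_\eta$. Different summands give different points $x_\eta$, so no two nonzero terms of the sum are proportional. It follows that at least three of the $s_\eta$ are nonzero, and that $s$ is nowhere zero.

Any three of the four nontrivial summands can be written as $\eta$, $\eta\eta_{12}$, $\eta\eta_{34}$. These three components cannot all be nonzero, for then (\ref{eff}) would place $x_\eta$ in both $\{w_1, w_2\}$ and $\{w_3, w_4\}$. So the component in the trivial summand is nonzero, and $L = O_X(x)$ for some $x$. By (\ref{eff}), $x$ is one of $w_1, w_2, w_3, w_4$.

The four cases differ only by a permutation of indices preserving (\ref{V0}), so take $x = w_1$. By (\ref{eff}), the space $H^0(V_0 \otimes L)$ has a basis $u_1, u_2, u_3$ coming from the three summands of
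\[ V' := O_X \oplus \eta_{13} \oplus \eta_{14}. \]
The $q(u_k)$ are pairwise independent vectors in $H^0(L^2) = H^0(K_X) \cong \C^2$. Up to scalar, they therefore satisfy exactly one relation $\sum c_k q(u_k) = 0$, and no $c_k$ is zero. Since $q(\sum a_k u_k) = \sum a_k^2 q(u_k)$, the solutions are the four points
\[ (a_1 : a_2 : a_3) = (\sqrt{c_1} : \pm\sqrt{c_2} : \pm\sqrt{c_3}). \]
Altogether we obtain $4 \cdot 4 = 16$ Lagrangian subbundles.

To find $N_E$, keep $x = w_1$ and let $M \cong L^{-1}$ be the line subbundle of $V'$ spanned by $s$. As $V'/(M^\perp \cap V') \cong M^{-1}$, the line bundle $(M^\perp \cap V')/M$ is isomorphic to $\det V' = \eta_{34}$. By (\ref{normal}),
\[ N_E \cong \eta_{34}(w_1) \oplus \eta_{23}(w_1) \oplus \eta_{24}(w_1). \]
Thus $h^0(N_E) = 0$ by (\ref{eff}), and $h^1(N_E) = 0$ by Riemann--Roch. \qed

\section{Proof of the main theorem}

We will use the standard criterion for deforming a section.

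\begin{lemma} \label{deform}
Let $Y \to T \times X$ be smooth and projective, and let $\sigma$ be a section of $Y_t \to X$ with normal bundle $N$. If $h^1(N) = 0$, then the $T$-scheme parametrising sections is smooth over $T$ at $\sigma$, of relative dimension $h^0(N)$.
\end{lemma}
\textbf{Proof}\\
The scheme of sections is open in the relative Hilbert scheme of $Y/T$, for which see Grothendieck \cite{Gro}, \S 5, or Koll\'ar \cite{Kol}, \S I.2.

\medskip

Consider the family $\{W_t\}$ of Thm.\ \ref{moduli}, and let $0 \in T$ be a point representing $W_0$. Let $\pi \colon Z \to T$ parametrise the isotropic subsheaves of rank $2$ and degree $-1$ of the $W_t$. It is the closed subscheme of a relative Quot scheme defined by the vanishing of $\theta$ on the universal subsheaf, so $\pi$ is proper.

The subbundles form an open subscheme $Z^\circ \subset Z$, which is also an open subscheme of the scheme of sections of the bundle of Lagrangian planes. By Prop.\ \ref{count} and Lemma \ref{deform}, the fibre $\pi^{-1}(0)$ consists of $16$ points of $Z^\circ$, and $\pi$ is \'etale at each of them.

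The points of $Z$ which lie outside $Z^\circ$, or at which $\pi$ is not \'etale, form a closed set. Its image in $T$ is closed and does not contain $0$. Let $T'$ be the complement of this image, which is connected because $T$ is irreducible. Over $T'$ the map $\pi$ is proper and \'etale, so it is a covering with $16$ sheets. Thus $W_t$ has exactly $16$ Lagrangian subbundles of degree $-1$ for every $t \in T'$.

The stable $W_t$ form a dense open subset of $T'$. Its image in $\Mt$ is dense and constructible, so it contains a dense open set. By Lemma \ref{fibre}, each point of this set has exactly $16$ preimages under $\Phi$. By Lemma \ref{semistable}, $\Phi$ is a morphism of projective varieties, so it is surjective. As we are in characteristic zero, it is generically finite of degree $16$. This proves Thm.\ \ref{main}. \qed

\section{An application to nonisotropic subbundles}

To obtain the degree $24$, it is argued in \cite{Hit} that every subbundle of rank $2$ and degree $-1$ of a general $W$ is isotropic. The dimension count given for this assumes that a nonisotropic subbundle places the extension class on a secant line of the ruled surface. However, the description by secants is established there only for isotropic subbundles. A second specialisation shows what happens instead.

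\begin{prop}
A general $W \in \Mt$ has exactly $24$ subbundles of rank $2$ and degree $-1$. Of these, $16$ are Lagrangian and $8$ are not isotropic.
\end{prop}
\textbf{Proof}\\
We may assume $W$ is stable, and need only count the nonisotropic subbundles. Write the form on $\bigwedge^2 W = O_X \oplus V$ as $(r,s) \mapsto q(s) - r^2$. A nonisotropic subbundle with determinant $L^{-1}$ gives a zero $(r,s) \in H^0(L) \oplus H^0(V \otimes L)$ of this form with $r \neq 0$. Then $L = O_X(x)$, and we can normalise so that $r = 1$. Conversely, such a section is nowhere zero, since otherwise $W$ would have a subbundle of rank $2$ and nonnegative degree. So we must count the pairs $(x,s)$ with $s \in H^0(V(x))$ and $q(s) = 1$.

If $h^0(V) = 0$, then $h^0(K_X \otimes V) = 5$. The evaluation map
\[ H^0(K_X \otimes V) \otimes O_X \to K_X \otimes V \]
has kernel $H^0(V(x))$ at the point $\iota x$, and its determinant $\Delta$ is a section of a line bundle of degree $10$.

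Choose $a, b \in X$ with $a, \iota a, b, \iota b$ distinct, and a square root $N$ of $O_X(a-b)$. With $F$ as in Lemma \ref{F}, the bundle $W_1 := (F \otimes N) \oplus (F \otimes N)^*$ is semistable and symplectic, and
\[ V_1 \cong N^2 \oplus N^{-2} \oplus \eta_{12} \oplus \eta_{34} \oplus \eta_{56}. \]
Here $h^0(V_1) = 0$, and $\Delta$ has the reduced divisor $a + \iota a + b + \iota b + \sum w_i$. Both properties are open in $T$. Hence for general $W$ we have $h^0(V(x)) = 1$ at ten points $x$, and $h^0(V(x)) = 0$ elsewhere. By Mumford \cite{Mum}, the parity of $h^0$ is constant in a connected family of bundles with nondegenerate $K_X$-valued quadratic forms. Applying this to $V(w_i)$, we see that the ten points include all six $w_i$.

Let $x$ be one of the ten points and let $s$ span $H^0(V(x))$. Suppose first that $x$ is a Weierstrass point, say $w_1$. For $W_1$, the section $s$ lies in $\eta_{12}(w_1) = O_X(w_2)$. The form is nondegenerate on $\eta_{12}$, which is orthogonal to the other summands. So $q(s) \in H^0(O_X(2w_1))$ has divisor $2w_2$, and is not a constant. Near $W_1$ we have $h^0(V(w_1)) = 1$, so $s$ can be chosen to vary algebraically, and $q(s)$ remains nonconstant. Thus the Weierstrass points contribute nothing.

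At the other four points $H^0(O_X(2x)) = \C$, so $q(s)$ is a constant. If it were zero, $W$ would have a Lagrangian subbundle with determinant $O_X(-x)$. The bundles $E$ with $(\det E)^{-1}$ effective form a proper closed subset of $\U$, whose preimage in $\B$ has dimension at most $9$ and cannot dominate $\Mt$. So for general $W$ the constant is nonzero, and exactly two multiples of $s$ satisfy $q = 1$. This gives $4 \cdot 2 = 8$ subbundles. \qed

\medskip

\noindent \textbf{Remark:} The total $16 + 8$, obtained here without using \cite{LN}, agrees with the number found there for a general vector bundle of rank $4$ and degree $0$. The applications in \cite{Hit}, to the Kodaira dimension of $\Mt$ and to theta divisors, do not depend on the value of $\deg \Phi$ and are unaffected by the correction.

\end{document}
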